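\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\GaL}{\Gamma L}

\title[Frobenius groups with a GFR]{The Frobenius groups with a graphical Frobenius representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphical (digraphical) Frobenius representation of a Frobenius group $G$ is a graph (digraph) whose full automorphism group is $G$ in its Frobenius action. Tucker and Watkins asked which finite Frobenius groups have such a representation. So far, general results have required the kernel to be large compared with the complement. In this paper, we solve both versions of the problem for all but finitely many groups. Three explicit families of affine groups have no digraphical representation, and for graphs one has to add the known obstruction coming from inversion. Every other Frobenius group of sufficiently large degree has a representation. We also show that, as the rank grows, the proportion of representations among the invariant graphs or digraphs of such a group tends to $1$, apart from one family where it tends to $1/2$.
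\end{abstract}

\maketitle

\section{Introduction}
A basic question in algebraic graph theory is which transitive permutation groups are full automorphism groups of graphs. For regular groups, the answer is the classification of the groups with a graphical regular representation, completed by Godsil \cite{Godsil}, together with its analogue for digraphs due to Babai \cite{BabaiDRR}. Doyle, Tucker and Watkins \cite{DTW} took up the next case. A Frobenius group $G=N\rtimes H$ has a graphical Frobenius representation (GFR) if it is the full automorphism group of a graph on which it acts as a Frobenius group. A digraphical Frobenius representation (DFR) is defined in the same way with digraphs. The problem of Tucker and Watkins is to determine the Frobenius groups with a GFR or a DFR; see also \cite{Spiga18}.

The strongest general results are due to Spiga \cite{Spiga18,Spiga20}. For a \emph{fixed} complement $H$, all but finitely many Frobenius groups have a DFR. The same holds for GFRs, unless $|H|$ is odd and $N$ is abelian of exponent greater than $2$. For large complements, the known results concern particular families. Korchm\'aros and Nagy \cite{KN} constructed GFRs for infinitely many Higman groups, where $|N|=q^2$ and $|H|=q-1$. The group $\bbF_q^2\rtimes\bbF_q^*$ is covered by the work of Muzychuk, Ponomarenko and Yip \cite{MPY} on direction graphs. Large complements also bring new obstructions, since the number of invariant digraphs may stay bounded while $|N|$ grows. The automorphism group of a digraph is $2$-closed, and Frobenius groups need not be. Vasil'ev and Churikov \cite{VC} located the exceptions using the classification of $\frac32$-transitive groups \cite{LPS}; see also \cite{BV}. Nor is $2$-closure enough: Giudici, Morgan and Zhou \cite{GMZ} found $2$-closed one-dimensional affine groups of rank $4$ which are not automorphism groups of digraphs.

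In this paper we solve the problem of Tucker and Watkins up to finitely many groups, with no restriction on the complement. The groups without a representation are listed in Section \ref{sec:groups}, and the results are stated in Section \ref{sec:main}. All these groups have abelian kernel, and abelian kernels account for most of the work. When the rank of $G$ is not very small, we show that the automorphism group of a random invariant digraph preserves almost every orbit of $H$, and we then determine all overgroups of $G$ with this property. When the rank is very small, every nontrivial invariant digraph has a one-dimensional affine automorphism group, and the question becomes one about affine maps of a cyclic group. The proofs depend on the classification of finite simple groups. We have not computed the degree from which our classification is valid, and the finitely many groups of smaller degree remain undecided.

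All groups are finite, digraphs have no loops, and logarithms are to base $2$. For background on Frobenius groups, see \cite[Chapter 6]{Isaacs} and \cite{Passman}.

\section{The exceptional groups}
\label{sec:groups}
Throughout, $G=N\rtimes H$ is a Frobenius group with kernel $N$ and complement $H$. We put
\[N^\#=N\setminus\{1\},\qquad n=|N|,\qquad h=|H|,\qquad r=(n-1)/h.\]
We regard $G$ as a permutation group on $N$, where $N$ acts by right multiplication and $H$ by conjugation. Thus $H$ has $r$ orbits on $N^\#$, and $G$ has degree $n$ and rank $r+1$. If $N$ is the additive group of a field $F$, then $F^*$ is identified with the group of multiplications, and $\GaL(1,n)$ is the group of all maps $x\mapsto\lambda x^\sigma$ with $\lambda\in F^*$ and $\sigma\in\Aut(F)$.

The following conditions are understood up to isomorphism of $G$.
\begin{enumerate}[(E1)]
\item $N$ is the additive group of a field $F$, and for some proper subfield $\bbF_q$ of $F$, the group $H$ contains all elements of $F^*$ of norm $1$ over $\bbF_q$.
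\item $N$ is the additive group of $\bbF_{p^d}$ with $p$ prime, $H$ is the subgroup of index $r$ in $\bbF_{p^d}^*$, and
\[(d,r)\in\{(1,1),\,(2,3),\,(2,4),\,(2,5),\,(4,5),\,(6,7)\}.\]
\item $N=\bbF_q^2$ with $q$ odd, and $H$ is the dicyclic group of order $2(q-1)$ consisting of the monomial matrices of determinant $1$.
\item $N$ is abelian of exponent greater than $2$, and $h$ is odd.
\end{enumerate}
One more family will play a role. Let
\[T_q=\left\{\begin{bmatrix} a&0\\0&a^{-1}\end{bmatrix} \;\middle|\; a\in\bbF_q^*\right\},\qquad s=\begin{bmatrix}0&1\\1&0\end{bmatrix}.\]
We call $G$ \emph{hyperbolic} if $N=\bbF_q^2$ and $H=T_q$. In this case the $H$-orbits of nonzero vectors are the hyperbolas $xy=c$ with $c\neq0$, and the two axes with the origin removed. The involution $s$ preserves every hyperbola and interchanges the axes.

\section{The Cayley digraphs arising from $G$}
\label{sec:main}
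For $S\subseteq N^\#$, let $\Gamma_S=\Cay(N,S)$ be the digraph on $N$ with an arc from $x$ to $y$ whenever $yx^{-1}\in S$. The $G$-invariant digraphs are the $2^r$ digraphs $\Gamma_S$ with $S$ invariant under $H$, and $\Gamma_S$ is a graph if and only if $S=S^{-1}$. We ask whether $\Aut(\Gamma_S)=G$ for some $S$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following hold for every Frobenius group $G$ of degree $n\geq n_0$.
\begin{enumerate}[(i)]
\item $G$ has a DFR if and only if it satisfies none of {\rm(E1)}, {\rm(E2)}, {\rm(E3)}.
\item $G$ has a GFR if and only if it satisfies none of {\rm(E1)}, {\rm(E2)}, {\rm(E3)}, {\rm(E4)}.
\end{enumerate}
\end{theorem}

We can also tell how common the representations are, by an estimate which depends only on the rank.

\begin{theorem}\label{thm:count}
For every $\varepsilon>0$ there is an $r_0$ with the following property. Let $G$ be a Frobenius group with $r\geq r_0$ which has a DFR. If $G$ is not hyperbolic, then the proportion of DFRs among the $G$-invariant digraphs is at least $1-\varepsilon$. If $G$ is hyperbolic, then it lies between $\frac12-\varepsilon$ and $\frac12$. The same holds with GFRs and graphs in place of DFRs and digraphs.
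\end{theorem}

Recall that $G$ is $2$-closed if it contains every permutation preserving each of its orbits on ordered pairs.

\begin{corollary}\label{co:closed}
The $2$-closed Frobenius groups of degree $n\geq n_0$ without a DFR are exactly the groups in {\rm(E2)} for which $r>1$ and $p$ has order $d$ modulo $r$. In particular, a Frobenius group of degree $n\geq n_0$ and rank at least $9$ has a DFR if and only if it is $2$-closed.
\end{corollary}

Three of the four obstructions are easily explained.

\begin{lemma}\label{lm:obstruction}
If $G$ satisfies {\rm(E1)} or {\rm(E3)}, then $G$ is not $2$-closed and has no DFR. If $G$ satisfies {\rm(E4)}, then $G$ has no GFR.
\end{lemma}
\begin{proof}
In (E1), the field automorphism $x\mapsto x^q=x^{q-1}x$ preserves every $H$-orbit, because $x^{q-1}$ has norm $1$. In (E3), the $H$-orbits are the sets $xy=\pm c$ and the union of the punctured axes, and $s$ preserves all of them. Both maps are nontrivial and fix a nonzero vector, so they are not in $H$. In (E4), inversion is an automorphism of $N$ of order $2$ which preserves every inverse-closed set.
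\end{proof}

If $h$ is even, then the involution of $H$ inverts $N$, and $N$ is abelian. Hence, if $N$ is abelian and (E4) fails, every $G$-invariant digraph is a graph. So graphs need separate treatment only for non-abelian $N$, and then $h$ is odd. For bounded $h$ we use the following case of Spiga's theorem.

\begin{proposition}[Spiga \cite{Spiga20}]\label{pr:spiga}
Fix $H$, and let $G=N\rtimes H$ range over the Frobenius groups with non-abelian kernel. As $n\to\infty$, the proportion of GFRs among the $G$-invariant graphs tends to $1$.
\end{proposition}

\section{Some properties of the abstract structure of $G$}
The kernel $N$ is nilpotent, its order is prime to $h$, and $H$ acts semiregularly on the nontrivial elements of every $H$-invariant section of $N$. The same applies to the subgroups $J$ of $H$. Thus a $J$-invariant normal subgroup $M$ with $1<M<N$ satisfies
\begin{equation}\label{eq:sections}
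|M|>|J|\quad\text{and}\quad |N:M|>|J|.
\end{equation}
In particular, if $|J|\geq\sqrt n$, then $N$ is elementary abelian and $J$ is irreducible on it.

\begin{lemma}\label{lm:cyclic}
The group $H$ has a cyclic normal subgroup $C$ of index at most $240\log n$. If $N$ is elementary abelian and $C$ is irreducible, then $N$ can be identified with a field $F$ so that $C\leq F^*$ and $H\leq\GaL(1,n)$.
\end{lemma}
\begin{proof}
By the theorems of Zassenhaus \cite[Theorems 18.2 and 18.6]{Passman}, $H$ has a normal subgroup $H_1$ of index at most $240$ whose Sylow subgroups are all cyclic. The Fitting subgroup $C=\langle c\rangle$ of $H_1$ is cyclic, self-centralizing in $H_1$, and normal in $H$. Let $V\neq 1$ be an $H$-invariant elementary abelian subgroup of $N$. An eigenvalue $\lambda$ of $c$ on $V$ has order $|C|$, and $\lambda^j$ is also an eigenvalue whenever $c^j$ is conjugate to $c$ in $H_1$. Hence $|H_1:C|\leq\dim V\leq\log n$. For the last claim, take for $F$ the subring of $\End(N)$ spanned by $C$; it is a field of order $n$ normalized by $H$.
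\end{proof}

We fix such a subgroup $C$ for the rest of the paper.

\begin{lemma}\label{lm:equations}
\begin{enumerate}[(i)]
\item Let $a,b\in H$ be distinct, $c,c'\in N$ and $i,j\in\{\pm1\}$. If $i=j$, assume that $h$ is odd. Then $(y^a)^i\,c\,(y^b)^j=c'$ has exactly one solution $y\in N$.
\item An element of $N^\#$ has at most $n/h$ square roots in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It suffices to show that the left hand side is injective in $y$. Suppose that $y$ and $yz$ give the same value, where $z\neq1$. Let $M$ be the last term of the upper central series of $N$ not containing $z$. As $z$ is central modulo $M$, we get $(z^a)^i(z^b)^j\in M$. So $ab^{-1}$ fixes $zM$ if $i=-j$, and $(ab^{-1})^2$ fixes $zM$ if $i=j$. This contradicts the semiregularity of $H$ on $(N/M)^\#$.

(ii) The $h$ conjugates of the element under $H$ have equally many square roots.
\end{proof}

\begin{lemma}\label{lm:cover}
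Let $J\leq H$ and $\alpha\in\Aut(N)$, and let $M$ be a normal subgroup of $N$ which is invariant under $J$ and $\alpha$. Let $i\in\{\pm1\}$, and assume that $M$ is central if $i=-1$. Then there is a $\beta_0\in\alpha J$ such that at most $|M|+n/\sqrt{|M|}$ elements $x\in N$ satisfy $x^\beta=x^i$ for some $\beta\in\alpha J\setminus\{\beta_0\}$.
\end{lemma}
\begin{proof}
Two distinct elements of $\alpha J$ agree on no nontrivial element of $N$ or of $N/M$. Hence the subgroups $M_\beta=\{z\in M\mid z^\beta=z^i\}$, with $\beta\in\alpha J$, meet pairwise trivially. So all of them, except possibly one $M_{\beta_0}$, have order at most $\sqrt{|M|}$. Given a coset $xM\neq M$, at most one $\beta\in\alpha J$ maps it to $x^iM$, and the solutions of $y^\beta=y^i$ in $xM$ form a coset of $M_\beta$ if there are any. Now sum over the cosets of $M$.
\end{proof}

By an \emph{overgroup} we mean a group $A$ with $G\leq A\leq\Sym(N)$. Its stabilizer of the vertex $1$ is denoted by $A_1$. If $N$ is normal in $A$, then $A_1\leq\Aut(N)$.

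\begin{lemma}\label{lm:normal}
If $A$ is an overgroup with $|A:G|\leq h$, then $N$ is normal in $A$.
\end{lemma}
\begin{proof}
An irreducible character of $G$ which is nontrivial on $N$ is induced from $N$, so its degree is at least $h$. The permutation character of $G$ on the cosets of $G$ in $A$ has degree at most $h$ and a trivial constituent. Hence $N$ lies in the core of $G$ in $A$. It is a normal Hall subgroup of this core, and so it is normal in $A$.
\end{proof}

\section{On Conditions (E1) and (E2)}
\label{sec:arith}
In this section $N$ is the additive group of a field $F$ of order $n=p^d$, the group $H$ lies in $\GaL(1,n)$, and (E1) fails. We compare $H$ with the stabilizers of sets in $\GaL(1,n)$.

\begin{proposition}\label{pr:arith}
Under these assumptions the following hold.
\begin{enumerate}[(i)]
\item If $H<B\leq\GaL(1,n)$, then at least $r/2$ of the $H$-orbits on $F^*$ are not $B$-invariant.
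\item Among the $H$-invariant subsets of $F^*$, the proportion of those whose stabilizer in $\GaL(1,n)$ is larger than $H$ is at most $2r^2\,2^{-r/4}$.
\item There is a nonempty proper subset of $F^*$ whose stabilizer in $\GaL(1,n)$ is $H$, unless $H\leq F^*$ and $(d,r)$ is listed in {\rm(E2)}. In the latter case there is no such subset.
\end{enumerate}
\end{proposition}

We first translate the problem. Put $H_0=H\cap F^*$ and $e=|H:H_0|$, so that $\rho=|F^*:H_0|$ equals $re$. Identify $F^*/H_0$ with $\bbZ_\rho$. Then $\GaL(1,n)$ induces on $\bbZ_\rho$ the group
\[\Lambda=\{x\mapsto ux+b\mid u\in U,\ b\in\bbZ_\rho\},\qquad U=\langle p\rangle\leq\bbZ_\rho^*.\]
We call $u$ the \emph{multiplier} of the map $x\mapsto ux+b$. The order $d'$ of $U$ divides $d$, and $H_0$ contains all $(p^{d'}-1)$-th powers, that is, all elements of norm $1$ over $\bbF_{p^{d'}}$. Since (E1) fails, $d'=d$. Therefore $\Lambda=\GaL(1,n)/H_0$. The image of $H$ is a cyclic group $\langle\tau\rangle$ of order $e$, which contains no nontrivial translation and has $r$ orbits of length $e$ on $\bbZ_\rho$. The $H$-invariant subsets of $F^*$ correspond to the $\tau$-invariant subsets of $\bbZ_\rho$. Note that a subgroup of $\Lambda$ without nontrivial translations embeds in $U$, and so is cyclic.

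Let $v$ be the multiplier of $\tau$. Put $\delta(x)=\tau(x)-x$, and let $\Delta$ be the subgroup of $\bbZ_\rho$ generated by the values of $\delta$. For a prime $\ell$ dividing $|\Delta|$, the map $x\mapsto\delta(x)+\ell\Delta$ is a nonzero affine function of $x$ modulo $\ell$. By the Chinese Remainder Theorem, there is an $x_0$ such that $\delta(x_0)$ generates $\Delta$. Let $O$ be the $\tau$-orbit of $x_0$. Since $\tau^j(x)-x=(1+v+\dots+v^{j-1})\delta(x)$, we have
\begin{equation}\label{eq:multiple}
\tau^j(x)-x\in\langle\tau^j(x_0)-x_0\rangle\qquad\text{for all $x$ and $j$.}
\end{equation}

\begin{lemma}\label{lm:periods}
Let $L$ be a group of translations of prime order $\ell$. Then at most half of the $\tau$-orbits are $L$-invariant, and $O$ is not one of them.
\end{lemma}
\begin{proof}
We view $L$ as a subgroup of $\bbZ_\rho$. Suppose that the orbit of $x$ is $L$-invariant. Then the stabilizer of $x+L$ in $\langle\tau\rangle$ is regular on $x+L$. Hence $\ell\mid e$, and $\tau_0=\tau^{e/\ell}$ satisfies
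\begin{equation}\label{eq:period}
\tau_0(x)-x\in L.
\end{equation}
Write $\tau_0(x)-x=(u-1)x+b$, where $u\neq1$. If \eqref{eq:period} held for all $x$, then $b\in L=(u-1)\bbZ_\rho$, and $\tau_0$ would have a fixed point. So the solutions of \eqref{eq:period} lie in a coset of a proper subgroup, and $x_0$ is not a solution by \eqref{eq:multiple}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:arith}]
(i) Let $K\leq\Lambda$ be minimal subject to containing $\langle\tau\rangle$ properly. Either $K=L\langle\tau\rangle$ with $L$ as in Lemma \ref{lm:periods}, or $K$ has no nontrivial translation and is cyclic. In both cases $|K|=e\ell$ for a prime $\ell$, and every $K$-orbit consists of $1$ or $\ell$ orbits of $\tau$. In the first case, Lemma \ref{lm:periods} gives the claim. In the second, the $\tau$-orbit of $x$ is $K$-invariant only if $x$ is fixed by the unique subgroup of order $\ell$ of $K$. A nontrivial affine map fixes at most half of $\bbZ_\rho$, and (i) follows.

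(ii) By (i), each such $K$ has at most $3r/4$ orbits, and $\ell\leq r$. So there are at most $r$ groups of the first kind. For those of the second kind, fix $\ell$ and a generator $u$ of the subgroup of order $e\ell$ of $U$. Then $K$ is generated by an element with multiplier $u$ which commutes with $\tau$. Two such elements differ by a translation commuting with $\tau$. These translations permute the $r$ orbits of $\tau$, and by Lemma \ref{lm:periods} only the identity among them fixes $O$. So there are at most $r$ of them. Altogether there are at most $r+r^2$ groups $K$, and each preserves a proportion at most $2^{-r/4}$ of the $\tau$-invariant sets.

(iii) Assume first that $e>1$, so that $\Delta\neq0$. The map $\tau$ preserves every coset of $\Delta$, and $O$ is a proper subset of $x_0+\Delta$ by Lemma \ref{lm:periods}. Put
\[S=\begin{cases}O&\text{if }\Delta=\bbZ_\rho,\\ O\cup(x_0+1+\Delta)&\text{otherwise,}\end{cases}\]
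and let $K$ be the stabilizer of $S$ in $\Lambda$. It permutes the cosets of $\Delta$. Comparing their intersections with $S$, we see that it fixes $x_0+\Delta$ and $x_0+1+\Delta$. Hence $K$ preserves $O$, and every multiplier $u$ of an element of $K$ satisfies $u-1\in\Delta$. By Lemma \ref{lm:periods}, $K$ contains no nontrivial translation. So $K$ is cyclic, and $K=\langle\tau\rangle\times K_{x_0}$.

Suppose that $K_{x_0}$ contains an element of prime order $\ell$, with multiplier $u\neq 1$. Then $\ell\nmid e$, since $K$ is cyclic. This element also fixes $\tau(x_0)$, whence $(u-1)\Delta=0$. Thus $(u-1)^2=0$ and $1=u^\ell=1+\ell(u-1)$. So $u-1$ is an element of $\Delta$ of additive order $\ell$. Its annihilator is $\ell\bbZ_\rho$, and therefore $\Delta\subseteq\ell\bbZ_\rho$. This means that $\tau$ is trivial modulo $\ell$. Let $\ell^a$ be the $\ell$-part of $\rho$. The affine maps of $\bbZ_{\ell^a}$ which are trivial modulo $\ell$ form an $\ell$-group, so $\tau$ is trivial modulo $\ell^a$. Then $|\Delta|$ is prime to $\ell$, a contradiction. Hence $K=\langle\tau\rangle$.

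Now let $e=1$, that is, $H\leq F^*$. We need a nonempty proper subset of $\bbZ_r$ with trivial stabilizer in $\Lambda$. If $r=1$, then $d=1$ and there is none. If $r=2$, take $\{0\}$. If $r\geq3$ and $-1\notin U$, take $\{0,1\}$. So assume that $r\geq3$ and $-1\in U$.

The case $r\leq5$ gives the pairs $(d,r)=(2,3),(2,4),(2,5),(4,5)$. Here any set or its complement has at most two elements, and so it is preserved by some map $x\mapsto b-x$. For $r\geq6$, take $S=\{0,1,3\}$. An affine map is determined by the images of $0$ and $1$, so the five nontrivial permutations of $S$ could only be induced by
\[1-x,\qquad 3-2x,\qquad 3x,\qquad 1+2x,\qquad 3-3x.\]
The image of $3$ forces $r$ to divide $5$, $3$, $8$, $7$, $7$, respectively. For $r=8$, the cyclic group $U$ is $\{\pm1\}$ and does not contain $3$. For $r=7$, the last two maps lie in $\Lambda$ only if $d=6$. Finally, if $(d,r)=(6,7)$, then every subset has a nontrivial stabilizer, as $|\Lambda|=42>\binom73$.
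\end{proof}

\section{Incidences}
\label{sec:incidences}
From now on, $n$ is sufficiently large. All asymptotic notation refers to $n\to\infty$ and is uniform in $G$, unless we say otherwise. In this section we assume that
\begin{equation}\label{eq:rank}
r\geq(\log n)^8,
\end{equation}
and we treat two cases together.
\begin{itemize}
\item In the \emph{directed case}, the \emph{classes} are the $H$-orbits on $N^\#$, and $\nu=h$.
\item In the \emph{undirected case}, $N$ is non-abelian and $h\geq1000$. The \emph{classes} are the sets $x^H\cup(x^{-1})^H$ with $x\in N^\#$, and $\nu=2h+n/h$.
\end{itemize}
In the undirected case, $h$ is odd and $h<\sqrt n$ by \eqref{eq:sections}, so \eqref{eq:rank} is automatic. In both cases $\nu\leq n/500$.

\begin{lemma}\label{lm:nu}
For $w\in N^\#$, there are at most $\nu$ elements $x$ such that $x$ and $wx$ lie in the same class.
\end{lemma}
\begin{proof}
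By Lemma \ref{lm:equations}(i), the equation $wx=x^a$ has one solution for each $a\in H\setminus\{1\}$, and it has none for $a=1$. In the undirected case we must also consider $x^awx=1$. This has one solution for each $a\neq1$. For $a=1$ it gives $(wx)^2=w$, and Lemma \ref{lm:equations}(ii) applies.
\end{proof}

We call an overgroup $A$ \emph{tight} if at most $(\log n)^7$ classes fail to be $A_1$-invariant. The next proof combines two known devices: Babai's construction of a small base from distinguishing vertices \cite{Babai81}, and the enumeration of small overgroups of a regular group, as used by Morris and Spiga \cite{MS}.

\begin{proposition}\label{pr:random}
Let $S$ be a uniformly random union of classes. Then $\Aut(\Gamma_S)$ is tight with probability $1-o(1)$.
\end{proposition}
\begin{proof}
For $w\in N^\#$, let $D_w$ be the number of $x\in N$ such that exactly one of $x$ and $wx$ lies in $S$. By Lemma \ref{lm:nu}, its expectation is at least $(n-2-\nu)/2>0.49n$. There are at most $r$ classes, and adding or removing one changes $D_w$ by at most $4h$. By the bounded differences inequality \cite{McD},
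\[\Pr(D_w<n/4)\leq\exp\left(-\frac{2(0.24n)^2}{16h^2r}\right)\leq\exp(-r/200).\]
So by \eqref{eq:rank}, with probability $1-o(1)$ we have $D_w\geq n/4$ for all $w$. Assume this. Then for any two vertices $y\neq y'$, at least $n/4$ vertices send an arc to exactly one of them. As $n^2(3/4)^{5\log n}<1$, some set of at most $\lceil 5\log n\rceil$ vertices contains such a vertex for every pair. Only the identity of $\Aut(\Gamma_S)$ fixes this set point-wise. Hence $|\Aut(\Gamma_S)|\leq2^t$, where $t=6(\log n)^2$.

We count the overgroups $A$ of order at most $2^t$. Such a group is determined by its isomorphism type, the subgroup $A_1$, and the embedding of $N$. By Pyber's bound \cite{Pyber}, there are at most $m^{O(\log^2m)}$ groups of order $m$, so there are $2^{O(t^3)}$ isomorphism types. For each of them, there are at most $2^{t^2}$ subgroups and at most $2^{t\log n}$ embeddings of $N$. Thus the number of such overgroups is $2^{O((\log n)^6)}$.

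Fix one which is not tight, and join two classes if some $A_1$-orbit meets both. More than $(\log n)^7$ classes lie in components of size at least $2$. So $S$ is $A_1$-invariant with probability at most $2^{-(\log n)^7/2}$. The union bound finishes the proof.
\end{proof}

Let $A$ be a tight overgroup. Denote by $X$ the union of the $A_1$-invariant classes, and put $Y=N^\#\setminus X$. Then $|Y|\leq2h(\log n)^7=o(n)$. Since $A=A_1N$, we have the following property.
\begin{equation}\label{eq:preserve}
\text{If $g\in A$ and $yz^{-1}\in X$, then $y^g(z^g)^{-1}$ lies in the class of $yz^{-1}$.}
\end{equation}

\begin{lemma}\label{lm:fix}
A nontrivial element of a tight overgroup fixes at most $f=\nu+|Y|$ vertices.
\end{lemma}
\begin{proof}
Suppose that it maps $y$ to $y'\neq y$ and fixes $z$. By \eqref{eq:preserve}, either $yz^{-1}\in Y$, or $yz^{-1}$ and $y'z^{-1}$ lie in the same class. Apply Lemma \ref{lm:nu} with $w=y'y^{-1}$.
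\end{proof}

\begin{lemma}\label{lm:index}
Let $A$ be a tight overgroup.
\begin{enumerate}[(i)]
\item In the directed case, if $h\leq n^{0.65}$, then $|A:G|\leq(1+o(1))(1+h^2/n)$.
\item In the undirected case, $|A:G|\leq16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $x\in X$, and let $P$ be the stabilizer of $x$ in $A_1$. By \eqref{eq:preserve}, the set $\Omega=\{y\in X\mid yx^{-1}\in X\}$ is $P$-invariant. It has $(1-o(1))n$ elements. Let $Q$ be the number of ordered pairs $(y,y')$ of distinct elements of $\Omega$ in the same $P$-orbit. For such a pair,
\[y'=(y^a)^i,\qquad y'x^{-1}=\bigl((yx^{-1})^b\bigr)^j\]
with $a,b\in H$ and $i,j\in\{\pm1\}$, where $i=j=1$ in the directed case. Eliminating $y'$, we obtain
\[(y^b)^{-1}(y^a)^i=(x^b)^{-1}x\quad\text{if }j=1,\qquad (y^a)^i\,x^{-1}\,y^b=x^b\quad\text{if }j=-1.\]
For $a\neq b$, Lemma \ref{lm:equations}(i) gives one $y$ for each quadruple $(a,b,i,j)$. Now let $a=b$.
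\begin{itemize}
\item If $i=j=1$, then $x^a=x$. So $a=1$ and $y'=y$, which is excluded.
\item If $i\neq j$, then $(y^a)^{-2}=(x^a)^{-1}x$ or $(y^ax^{-1})^2=x^ax^{-1}$. For $a=1$, either case gives $y'=y$. For $a\neq1$, each equation has at most $n/h$ solutions by Lemma \ref{lm:equations}(ii).
\item If $i=j=-1$, then $x^a$ is conjugate to $x^{-1}$ in $N$. As $C_G(x)\leq N$, this happens for at most one $a$, which contributes at most $n$ pairs.
\end{itemize}
Hence $Q\leq h^2$ in the directed case, and $Q\leq4h^2+3n\leq7n$ in the undirected case.

The squares of the lengths of the $P$-orbits on $\Omega$ add up to $|\Omega|+Q$. By the Cauchy--Schwarz inequality, there are at least $|\Omega|^2/(|\Omega|+Q)$ orbits. By the orbit counting lemma and Lemma \ref{lm:fix}, there are at most $|\Omega|/|P|+f$. Therefore
\[\frac1{|P|}\geq\frac{|\Omega|}{|\Omega|+Q}-\frac f{|\Omega|}.\]
In (i) we have $f(n+h^2)=O(n^{1.95}(\log n)^7)=o(n^2)$, so the last term is negligible compared with the preceding one. The claim follows since $|A_1|=h|P|$. In (ii) the right hand side is at least $\frac18-\frac1{500}-o(1)>\frac19$. So $|P|\leq8$ and $|A_1|\leq2h|P|\leq16h$.
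\end{proof}

\section{Large complements}
When $h$ is close to $n$, Lemma \ref{lm:index} is not available. Instead, we show that an overgroup is semilinear of bounded dimension over a large field, and then use character sums.

\begin{lemma}\label{lm:affine}
If $h\geq n^{0.6}$ and the overgroup $A$ is not $2$-transitive, then $N$ is normal in $A$.
\end{lemma}
\begin{proof}
By \eqref{eq:sections}, $N$ is an elementary abelian $p$-group and $H$ is irreducible. So $A$ is primitive of prime power degree. By Guralnick \cite{Gur}, a non-abelian simple transitive group of prime power degree other than $27$ is $2$-transitive. Hence by the O'Nan--Scott Theorem \cite[Chapter 4]{DM}, either $A$ is of affine type, or $A\leq\Sym(m)\wr\Sym(j)$ in product action, with $n=m^j$ and $j\geq2$. In the latter case, $H$ acts semiregularly on the $j(m-1)\leq\sqrt n\log n$ points at Hamming distance one from the vertex $1$, which is impossible.

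So $A$ has a regular elementary abelian normal subgroup $V$. Both $N$ and $V$ are self-centralizing, and so both contain the center of the $p$-group $NV$. Thus $N\cap V\neq1$, and the irreducibility of $H$ yields $N=V$.
\end{proof}

\begin{lemma}\label{lm:dimension}
There is an absolute constant $k_0\geq2$ with the following property. Let $F$ be a field of order $n=p^d$, and let $C\leq F^*$ have order at least $n^{0.6}$. Let $B$ be a group of additive automorphisms of $F$ which contains $C$ and is intransitive on $F^*$. Then $B$ consists of $\bbF_q$-semilinear maps for a subfield $\bbF_q$ with $[F:\bbF_q]\leq k_0$.
\end{lemma}
\begin{proof}
A subgroup of $C$ of index at most $d$ has more than $\sqrt n$ elements. So it spans $F$, it is irreducible, and its centralizer in $\End(F,+)$ is $F$. Let $E\subseteq\End(F,+)$ be a field normalized by $B$, of the largest possible order $q$. The centralizer of $E$ in $C$ has index at most $d$, and hence $E\subseteq F$. Thus $C\leq GL(k,q)$ and $B\leq\GaL(k,q)$, where $n=q^k$.

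Suppose that $k$ is large. Being intransitive, $B$ does not contain $SL(k,q)$. We apply Aschbacher's theorem \cite{Asch}, \cite[Theorem 1.2.1]{KL}. The group $B$ is neither reducible nor imprimitive, by the first paragraph. It preserves no extension field structure, by the choice of $E$. In each remaining case we show that $|C|\leq q^{k/2+o(k)}$ as $k\to\infty$, uniformly in $q$. Since $|C|\geq q^{0.6k}$, this will bound $k$. We use the fact that the elements of $GL(j,q)$ have order less than $q^j$.

\emph{Tensor products and tensor-induced groups.} A subgroup of $C$ of index at most $\log k$ lies in $GL(k_1,q)\otimes GL(k_2,q)$, where $k=k_1k_2$ and $k_1,k_2\geq2$. So $|C|\leq q^{k/2+2}\log k$.

\emph{Subfields.} Here $C\leq\bbF_q^*\,GL(k,q_0)$ with $q_0\leq\sqrt q$, and $|C|\leq q^{k/2+1}$.

\emph{Normalizers of groups of symplectic type.} Here $k=\ell^a$ with $\ell$ prime. Modulo scalars, $C$ lies in an extension of an elementary abelian $\ell$-group by a subgroup of $GL(2a,\ell)$. So $|C|\leq qk^3$.

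\emph{Classical forms.} The isometries in $C$ form a subgroup $\langle\lambda\rangle$ of index less than $q$. For $k>10$ its order exceeds $\sqrt n$, so $\lambda$ generates the field $F$. Taking traces, we see that $\lambda$ preserves a non-degenerate $\bbF_p$-bilinear form. Hence $\lambda^{-1}$ is a Galois conjugate of $\lambda$. It follows that $\lambda^{\sqrt n+1}=1$, and $|C|\leq q(q^{k/2}+1)$.

\emph{The class $\mathcal S$.} Modulo scalars, $B$ is almost simple with socle $R$. A quasisimple cover of $R$ is absolutely irreducible, cannot be realized over a proper subfield of $\bbF_q$, and preserves no non-degenerate classical form. We have $|C|\leq q\mu$, where $\mu$ is the largest order of a $p'$-element of $\Aut(R)$. It suffices to show that $\mu\leq q^{o(k)}$. This is clear for sporadic $R$. If $R=A_m$ with $m\geq9$, then $m\leq k+2$ by \cite[Proposition 5.3.7]{KL}, and $\mu=2^{o(k)}$ by Landau's bound on the order of a permutation. So let $R$ be of Lie type over $\bbF_{q_1}$, of untwisted rank $l$. If $p\nmid q_1$, the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} give $q_1^l\leq k^{O(1)}$. Hence $\mu\leq q_1^{O(l^2)}\leq2^{O(\log^2k)}$.

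Finally, let $p\mid q_1$. Semisimple elements of $R$ have order at most $(q_1+1)^l$, and $|\Out(R)|\leq q_1^{O(l)}$. So $\mu\leq q_1^{O(l)}$. By \cite[Proposition 5.4.6 and Remark 5.4.7]{KL}, there is an integer $a\geq1$ with $q_1\leq q^a$ and $k\geq k_1^a$, where $k_1\geq\max(2,l)$ is the least degree of a nontrivial projective representation of $R$ in characteristic $p$. If $a\geq2$, then $al\leq\sqrt k\log k$. If $a=1$ and $l$ is large, then $R$ is classical. Our module is not a twist of the natural one, since then it would carry an invariant form or $B$ would contain $SL(k,q)$. Hence $l=O(\sqrt k)$ by \cite[Proposition 5.4.11]{KL}. In all cases $\mu\leq q^{O(\sqrt k\log k)}$.
\end{proof}

We use the following form of Weil's bound, due to Katz \cite[Theorem 2]{Katz}. Let $\mathcal A$ be a product of finite extension fields of $\bbF_q$, of total dimension $j$. If $\xi$ generates the $\bbF_q$-algebra $\mathcal A$, and $\theta$ is a nontrivial character of $\mathcal A^*$ extended by zero, then
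\begin{equation}\label{eq:katz}
\Bigl|\sum_{t\in\bbF_q}\theta(t+\xi)\Bigr|\leq(j-1)\sqrt q.
\end{equation}
The next lemma may be viewed as an approximate version, for semilinear maps, of the theorem of Carlitz and McConnel \cite{McC}.

\begin{lemma}\label{lm:weil}
Let $F$ be a field of order $n=q^k$, and let $g$ be an $\bbF_q$-semilinear bijection of $F$ which is not in $\GaL(1,n)$. For any nontrivial characters $\chi,\psi$ of $F^*$, extended by zero,
\[\Bigl|\sum_{x\in F}\chi(g(x))\,\psi(x)\Bigr|\leq\frac{5kn}{\sqrt q}.\]
\end{lemma}
\begin{proof}
Clearly $k\geq2$. Composing $g$ with a field automorphism and changing $\chi$ accordingly, we may assume that $g$ is $\bbF_q$-linear. Put $x=a+tb$ and average over $a\in F$ and $b\in F^*$. Our sum becomes $n/q$ times the mean value of
\[\chi(g(b))\,\psi(b)\sum_{t\in\bbF_q}\chi(t+\beta)\,\psi(t+\alpha),\qquad\text{where }\alpha=\frac ab,\quad\beta=\frac{g(a)}{g(b)}.\]
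If $\alpha$ and $\beta$ have degree $k$ over $\bbF_q$ and are not conjugate, then $(\beta,\alpha)$ generates $F\times F$. By \eqref{eq:katz}, the inner sum then has modulus at most $(2k-1)\sqrt q$.

Fix $b$. Each of $\alpha$ and $\beta$ has degree less than $k$ for at most $2\sqrt n\leq2n/q$ values of $a$. For $\sigma\in\mathrm{Gal}(F/\bbF_q)$, the map $a\mapsto\beta-\alpha^\sigma$ is $\bbF_q$-linear, and it is nonzero because $g\notin\GaL(1,n)$. So it vanishes for at most $n/q$ values of $a$. Hence the mean value has modulus at most $(2k-1)\sqrt q+k+4\leq5k\sqrt q$.
\end{proof}

We can now deal with the groups of very small rank.

\begin{proposition}\label{pr:smallrank}
Assume that $r<(\log n)^8$. Then $N$ can be identified with a field $F$ so that $H\leq\GaL(1,n)$. If $S$ is a nonempty proper $H$-invariant subset of $F^*$, then $\Aut(\Gamma_S)=N\rtimes B$, where $B$ is the stabilizer of $S$ in $\GaL(1,n)$.
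\end{proposition}
\begin{proof}
We have $|C|\geq n^{0.6}$, so \eqref{eq:sections} and Lemma \ref{lm:cyclic} give the identification. Moreover, $|F^*:C|\leq240(\log n)^9$. By Lemmas \ref{lm:affine} and \ref{lm:dimension}, the stabilizer of $0$ in $\Aut(\Gamma_S)$ consists of $\bbF_q$-semilinear maps, where $n=q^k$ and $k\leq k_0$. Suppose that it contains an element $g\notin\GaL(1,n)$. The function $\varphi=1_S-|S|/(n-1)$ on $F^*$ is nonzero and $g$-invariant. Write $\varphi=\sum c_\chi\chi$, where $\chi$ runs over the nontrivial characters of $F^*/C$. By Lemma \ref{lm:weil},
\[(n-1)\sum_\chi|c_\chi|^2=\sum_{x\in F^*}\varphi(g(x))\,\overline{\varphi(x)}\leq\frac{5kn}{\sqrt q}\Bigl(\sum_\chi|c_\chi|\Bigr)^2\leq\frac{5kn}{\sqrt q}\,|F^*:C|\sum_\chi|c_\chi|^2.\]
Thus $\sqrt q=O((\log n)^9)$, which contradicts $q\geq n^{1/k_0}$.
\end{proof}

\section{Tight overgroups}
We return to the assumption \eqref{eq:rank} and the notation of Section \ref{sec:incidences}.

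\begin{proposition}\label{pr:undirected}
In the undirected case, $G$ is the only tight overgroup.
\end{proposition}
\begin{proof}
Let $A$ be tight. By Lemmas \ref{lm:index}(ii) and \ref{lm:normal}, $A_1\leq\Aut(N)$. Suppose that there is an $\alpha\in A_1\setminus H$. Then every $x\in X$ is fixed or inverted by some element of $\alpha H$. Apply Lemma \ref{lm:cover} with $J=H$ and $M=Z(N)$, once for each sign. The exceptional element for $i=1$ fixes at most $f\leq n/500+o(n)$ elements of $N$, by Lemma \ref{lm:fix}. The one for $i=-1$ inverts at most $3n/4$ elements, as does every automorphism of a non-abelian group; see \cite{LM}. By \eqref{eq:sections}, $1000<|M|<n/1000$. Hence
\[|X|\leq2|M|+\frac{2n}{\sqrt{|M|}}+f+\frac{3n}4<0.9n.\]
This contradicts $|X|=(1-o(1))n$.
\end{proof}

In the directed case there are proper tight overgroups, and we determine the groups $G$ which have one. We need Lucchini's theorem \cite[Theorem 2.20]{Isaacs}: if $C$ is a proper cyclic subgroup of a group $B$, then its core $C_0$ satisfies $|C:C_0|<|B:C|$.

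\begin{proposition}\label{pr:directed}
In the directed case, let $A\neq G$ be a tight overgroup. Then $G$ satisfies {\rm(E1)} or {\rm(E3)}, or else $N=\bbF_q^2$, $H=T_q$ and $A_1=T_q\langle s\rangle$ in suitable coordinates.
\end{proposition}
\begin{proof}
Put $B=A_1$ and $m=|B:H|\geq2$. Every $x\in X$ has a $B$-orbit of length $h$, so $|B_x|=m$.

\emph{Step 1: the semilinear case.} Suppose that $N=F$ is a field, that $H\leq\GaL(1,n)$, and that $B$ consists of $\bbF_q$-semilinear maps, where $n=q^k$ and $k\leq k_0$. We show that (E1) holds.

Put $H_0=H\cap F^*$ and $e=|H:H_0|\leq\log n$, and assume that $g\in B\setminus\GaL(1,n)$. For $x\in X$, the image $g(x)$ lies in the $H$-orbit of $x$. So for some $a\in H$, at least $|X|/e$ elements $x$ satisfy $g(x)\in H_0\,a(x)$. Replacing $g$ by $g\circ a^{-1}$, we may take $a=1$. Summing over the $re$ characters of $F^*/H_0$ and using Lemma \ref{lm:weil}, we get
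\[\frac{|X|}e\leq\frac1{re}\sum_\chi\sum_{x\in F^*}\chi(g(x))\,\overline{\chi(x)}\leq\frac n{re}+\frac{5kn}{\sqrt q}=o\Bigl(\frac ne\Bigr).\]
This is impossible, so $B\leq\GaL(1,n)$. Since $r/2>(\log n)^7$ and $A$ is tight, Proposition \ref{pr:arith}(i) shows that (E1) holds.

If $h>n^{0.65}$, then $|C|\geq n^{0.6}$. As $X\neq\emptyset$ and $r>1$, the group $A$ is not $2$-transitive. So Lemmas \ref{lm:cyclic}, \ref{lm:affine} and \ref{lm:dimension} put us in the situation of Step 1. From now on, let $h\leq n^{0.65}$.

\emph{Step 2: a large cyclic normal subgroup.} Since $m\geq2$, Lemma \ref{lm:index}(i) gives
\[h^2\geq n/2\qquad\text{and}\qquad m\leq4h^2/n\leq h.\]
By Lemma \ref{lm:normal}, $B\leq\Aut(N)$. Take $\alpha\in B\setminus H$. Every $x\in X$ is fixed by an element of $\alpha H$. If $M$ were a $B$-invariant normal subgroup with $1<M<N$, then \eqref{eq:sections} and Lemmas \ref{lm:cover} and \ref{lm:fix} would give $|X|\leq|M|+n/\sqrt{|M|}+f=o(n)$. Hence $N$ is elementary abelian and $B$ is irreducible. We write $N$ additively.

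Let $C_0$ be the core of $C$ in $B$. As $|B:C|\leq240\,m\log n$, Lucchini's theorem yields
\[|C_0|\geq\frac h{m(240\log n)^2}\geq\frac n{4h(240\log n)^2}>n^{1/3}.\]
Suppose that $C$ is irreducible, and identify $N$ with $F$ by Lemma \ref{lm:cyclic}. Then $C_0$ spans a subfield $\bbF_q$ with $[F:\bbF_q]\leq2$, which is normalized by $B$. So Step 1 applies.

We may therefore assume that $C$ is reducible. Then $|C|<\sqrt n$ by \eqref{eq:sections}, and we obtain in turn
\[h=O(\sqrt n\log n),\qquad m=O((\log n)^2),\qquad|B:C_0|=O((\log n)^6).\]
The irreducible summands of $N$ under $C_0$ are faithful. So they have a common order $q$, and $q>|C_0|>n^{1/3}$. Hence $N=W_1\oplus W_2$ with two irreducible summands, and $n=q^2$.

\emph{Step 3: $W_1$ and $W_2$ are not isomorphic.} Otherwise, $C_0$ spans a field $\bbF_q$ normalized by $B$. So $B\leq\GaL(2,q)$, and $C_0$ consists of scalars. Thus $B$ induces $O((\log n)^6)$ permutations of the projective line, and each nontrivial one fixes at most $\sqrt q+1$ points. A nontrivial element which fixes a nonzero vector is not a scalar, and so induces a nontrivial permutation. Hence only $O(q^{3/2}(\log n)^6)=o(n)$ vectors have a nontrivial stabilizer in $B$. This contradicts $|B_x|=m$ for $x\in X$.

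\emph{Step 4: $B$ contains $T_q\langle s\rangle$.} By Step 3, $W_1$ and $W_2$ are the only proper nonzero $C_0$-submodules. Since $B$ is irreducible, the subgroup $B^+$ preserving each of them has index $2$. Apply Lemma \ref{lm:cover}, with $J=C_0$ and $M=W_1$, to every nontrivial coset of $C_0$ in $B^+$. Together with Lemma \ref{lm:fix}, it shows that the number of vectors with a nontrivial stabilizer in $B^+$ is at most
\[|B:C_0|\,(q+n/\sqrt q+f)=o(n).\]
So $B_x\cap B^+=1$ for all but $o(n)$ elements $x\in X$. Hence $m=2$, and each of these $x$ is fixed by an involution in $B\setminus B^+$. We call such involutions \emph{reflections}. A reflection fixes exactly $q$ vectors, so there are at least $(1-o(1))q$ reflections.

If $t$ is a reflection and $c\in C_0$, then $tc$ is a reflection if and only if $t$ inverts $c$. Call $t$ \emph{good} if the subgroup of $C_0$ inverted by $t$ has order at least $q^{0.9}$. At most $q^{0.9}|B:C_0|=o(q)$ reflections are not good. Fix a good reflection. Identify $W_1$ with $\bbF_q$ so that $C_0$ acts by multiplications, and identify $W_2$ with $W_1$ by means of this reflection. It then becomes $s:(x,y)\mapsto(y,x)$.

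Any good reflection $t$ has the form $(x,y)\mapsto(\phi^{-1}(y),\phi(x))$ with $\phi$ additive. The subgroups of $C_0$ inverted by $s$ and by $t$ have at least $q^{1.8}/|C_0|>q^{0.8}$ common elements. These commute with
\[s\circ t:(x,y)\mapsto(\phi(x),\phi^{-1}(y)),\]
and their restrictions to $W_1$ span $\bbF_q$. So $\phi$ is a multiplication, and $s\circ t\in T_q$. Thus $B$ contains more than half of $T_q$, and consequently $T_q\langle s\rangle\leq B$.

\emph{Step 5: the group $H$.} The intersection of $H$ with $T_q\langle s\rangle$ has index at most $m=2$ in $T_q\langle s\rangle$. It misses the coset $T_qs$, whose elements fix nonzero vectors. Hence $T_q\leq H$. As $H$ is semiregular on the $2(q-1)$ nonzero vectors of $W_1\cup W_2$, either $h=q-1$ or $h=2(q-1)$. In the first case, $H=T_q$ and $B=T_q\langle s\rangle$.

In the second case, an element of $H\setminus T_q$ interchanges $W_1$ and $W_2$ and normalizes $T_q$. So it has the form $(x,y)\mapsto(\lambda y^\sigma,\mu x^\sigma)$ with $\sigma\in\Aut(\bbF_q)$. It maps the hyperbola $xy=c$ to the hyperbola $xy=\lambda\mu c^\sigma$. The hyperbolas are $T_q$-orbits and $H$ is semiregular, so $c\mapsto\lambda\mu c^\sigma$ is an involution of $\bbF_q^*$ without fixed points. Hence $\sigma^2=1$ and $\lambda\mu(\lambda\mu)^\sigma=1$. If $\sigma\neq1$, then Hilbert's Theorem 90 provides a fixed point. Therefore $\sigma=1$ and $\lambda\mu=-1\neq1$, which is (E3).
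\end{proof}

\section{Proof of the main results}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:count}]
Since $n>r$, we may assume in both theorems that $n$ is large. Lemma \ref{lm:obstruction} shows that (E1) and (E3) exclude a DFR, and that (E4) excludes a GFR. Suppose that $G$ satisfies (E2) but not (E1). The empty and the complete digraph admit $\Sym(N)$. By Proposition \ref{pr:arith}(iii), every other $G$-invariant digraph admits an element of $\GaL(1,n)\setminus H$. So $G$ has no DFR. As a GFR is also a DFR, the conditions of Theorem \ref{thm:main} are necessary.

Now assume that $G$ satisfies none of (E1), (E2), (E3). We first consider digraphs.

Let $r<(\log n)^8$. Then $G$ is not hyperbolic, because a hyperbolic group has $r=\sqrt n+1$. Propositions \ref{pr:smallrank} and \ref{pr:arith}(iii) give a DFR. By Proposition \ref{pr:arith}(ii), the proportion of $G$-invariant digraphs which are not DFRs is at most $2r^2\,2^{-r/4}+2^{1-r}$, and this tends to $0$ as $r\to\infty$.

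Let $r\geq(\log n)^8$. By Proposition \ref{pr:random}, the automorphism group of a random $G$-invariant digraph $\Gamma_S$ is tight with probability $1-o(1)$. If $G$ is not hyperbolic, then a tight overgroup equals $G$ by Proposition \ref{pr:directed}. Suppose that $G$ is hyperbolic. For $q>4$, inversion is not an automorphism of $\bbF_q$, so the two axes are non-isomorphic $H$-modules and are the only proper nonzero $H$-invariant subgroups of $N$. By Proposition \ref{pr:directed}, every tight overgroup other than $G$ has an element which fixes $0$ and interchanges them. Hence $\Gamma_S$ is a DFR if $\Aut(\Gamma_S)$ is tight and $S$ contains exactly one of the two punctured axes. If $S$ contains both or neither, then $s\in\Aut(\Gamma_S)$. So the proportion of DFRs lies between $\frac12-o(1)$ and $\frac12$. This proves both theorems for digraphs.

For graphs, assume in addition that (E4) fails. If $N$ is abelian, then every $G$-invariant digraph is a graph, and we are done. If $N$ is non-abelian, then the proportion of GFRs is $1-o(1)$. This follows from Proposition \ref{pr:spiga} for the finitely many complements with $h<1000$, and from Propositions \ref{pr:random} and \ref{pr:undirected} for $h\geq1000$.
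\end{proof}

\begin{proof}[Proof of Corollary \ref{co:closed}]
By Theorem \ref{thm:main} and Lemma \ref{lm:obstruction}, a $2$-closed group without a DFR satisfies (E2) but not (E1). So $p$ has order $d$ modulo $r$, as shown in Section \ref{sec:arith}. Moreover $r>1$, since otherwise $G$ is a proper $2$-transitive subgroup of $\Sym(N)$.

Conversely, let $G$ be as in (E2), with $r>1$ and with $p$ of order $d$ modulo $r$. It has no DFR by Theorem \ref{thm:main}. A permutation preserving all $G$-orbits on pairs lies in $N\rtimes\GaL(1,n)$, by Proposition \ref{pr:smallrank}. The subgroup of $\GaL(1,n)$ preserving every coset of $H$ in $F^*$ is $H$ itself, because of the order of $p$ modulo $r$. Hence $G$ is $2$-closed. Finally, the groups in (E2) have rank at most $8$, and every group with a DFR is $2$-closed.
\end{proof}

\end{document}
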